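\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[$L^2$-stability of all Lax shocks in elastodynamics]{$L^2$-Stability of All Lax Shocks in Nonlinear Elastodynamics, and a Contraction Criterion without Genuine Nonlinearity}
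\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the $1$-d system of nonlinear elastodynamics with a concave-convex stress, we prove that every Lax shock is $L^2$-stable up to shift among all bounded entropy solutions. The shock may be arbitrarily large, cross the inflection point, and be sonic. The solutions are not assumed to have strong traces, so vanishing viscosity limits are included. For the cubic stress we also consider solutions with strong traces that dissipate only the energy. Among these, shocks on one side of the inflection point are stable at every strength, as conjectured by Cheng, while shocks that cross it are not unique. For extremal shocks of general systems, we replace Cheng's restrictions on the strength by a sign condition which is necessary and sufficient, up to the case of equality, for $a$-contraction with small weights.
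\end{abstract}

\maketitle
\tableofcontents

\section{Introduction \& main results}
This paper concerns the stability of shock waves for a $1$-d system
\begin{equation}\label{hs}
u_t+(f(u))_x=0,\qquad u(0,\cdot)=u_0,\qquad (t,x)\in\R^+\times\R.
\end{equation}
The unknown ranges over a compact convex set $\V\subset\R^n$. The flux is $C^2$ near $\V$, and $f'$ has real eigenvalues $\lambda_1<\dots<\lambda_n$. An \emph{entropy} is a $C^2$ function $\theta$ together with a flux $q_\theta$ such that $q_\theta'=\theta'f'$. A weak solution satisfies the entropy inequality for $\theta$ if
\begin{equation}\label{entropic}
\int_0^\infty\!\!\int_\R\bigl(\theta(u)\varphi_t+q_\theta(u)\varphi_x\bigr)\diff x\diff t+\int_\R\theta(u_0)\varphi(0,x)\diff x\ge0
\end{equation}
for all $0\le\varphi\in C_c^\infty([0,\infty)\times\R)$. We always take the representative of $u$ that is weakly continuous in time. One entropy $\eta$, with flux $q$, is assumed to have a positive definite Hessian. For each state $b$, the relative quantities
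\[
\eta(u|b)=\eta(u)-\eta(b)-\eta'(b)(u-b),\qquad q(u;b)=q(u)-q(b)-\eta'(b)(f(u)-f(b))
\]
are again an entropy and its flux, and $\eta(u|b)$ is comparable to $|u-b|^2$.

Let $L=\max_\V\|f'\|$. A \emph{jump} is a triple $(u_-,u_+,\sigma)\in\V^2\times[-L,L]$ with $f(u_+)-f(u_-)=\sigma(u_+-u_-)$. It is \emph{trivial} if $u_-=u_+$. We write
\[
N_\sigma\theta=q_\theta-\sigma\theta,\qquad \Delta_\theta(u_-,u_+,\sigma)=N_\sigma\theta(u_-)-N_\sigma\theta(u_+),
\]
so that $\Delta_\theta$ is the rate at which the jump dissipates $\theta$. A \emph{Lax $i$-shock} is a nontrivial jump with
\begin{equation}\label{lax}
\lambda_i(u_-)\ge\sigma\ge\lambda_i(u_+).
\end{equation}
It is \emph{sonic} if one of these is an equality.

\begin{definition}\label{strongtrace}
A bounded function $u$ has the strong trace property if, for every Lipschitz function $h$ and almost every $t$, the function $u(t,\cdot)$ has essential one-sided limits $u_-(t)$ and $u_+(t)$ at $h(t)$.
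\end{definition}

By dominated convergence this is the usual condition from \cite{LV}. We use three classes of $\V$-valued weak solutions.
\begin{itemize}
\item $\Sol_{tr}$: those with the strong trace property that satisfy \eqref{entropic} for $\eta$.
\item $\Sol_{Lax}$: those in $\Sol_{tr}$ whose nontrivial jumps along any Lipschitz curve satisfy \eqref{lax} at almost every time. This is the class $\Sol_{weak}$ of \cite{Cheng}.
\item $\Sol_{ent}$: those that satisfy \eqref{entropic} for every convex entropy. No trace property is required.
\end{itemize}
Throughout, $J_0=(u_L,u_R,\sigma_0)$ is a Lax shock with $u_L,u_R$ in the interior of $\V$, and $S=u_L\one_{x<0}+u_R\one_{x>0}$.

\begin{definition}
The shock $J_0$ is $L^2$-stable in a class if there are $C,\Lambda>0$ such that every $u$ in the class with $u_0-S\in L^2(\R)$ admits a $\Lambda$-Lipschitz shift $h$ with
\begin{equation}\label{stable}
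\begin{aligned}
\|u(t,\cdot+h(t))-S\|_{L^2(\R)}&\le C\|u_0-S\|_{L^2(\R)},\\
|h(t)-\sigma_0t|&\le C\sqrt t\,\|u_0-S\|_{L^2(\R)}
\end{aligned}
\end{equation}
for all $t\ge0$. It is $a$-contractive in $\Sol_{tr}$ or $\Sol_{Lax}$ if every $u$ in that class admits a Lipschitz $h$ with $h(0)=0$ and, for almost every $t$,
\begin{equation}\label{contractive}
a\bigl(q(u_+;u_R)-\dot h\,\eta(u_+|u_R)\bigr)-\bigl(q(u_-;u_L)-\dot h\,\eta(u_-|u_L)\bigr)\le0.
\end{equation}
\end{definition}

\subsection{Characteristic fields with an inflection}
Our principal example is nonlinear elastodynamics, where $u=(w,v)$ consists of the strain and the velocity:
\begin{equation}\label{elast}
w_t-v_x=0,\qquad v_t-\tau(w)_x=0.
\end{equation}
The stress satisfies
\begin{equation}\label{stress}
\tau\in C^\infty(\R),\qquad\tau'>0,\qquad w\tau''(w)>0\ \text{ for }w\ne0.
\end{equation}
The model case is $\tau(w)=w^3+mw$ with $m>0$. For this system $\eta$ denotes the energy $v^2/2+\int_0^w\tau$, with flux $q=-v\tau(w)$. Genuine nonlinearity fails on the line $w=0$. In the terminology of LeFloch \cite{LeFloch}, the first field is convex-concave. The Lax $1$-shocks from a state with $w_L>0$ lie on two branches: the \emph{outgoing} branch $w_R>w_L$, and the \emph{crossing} branch, on which $w_R<0$. For the cubic stress the crossing branch is $w_R\le-2w_L$, and its endpoint is sonic.

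The closest earlier work is that of Cheng \cite{Cheng}, who proved $a$-contraction in $\Sol_{Lax}$ for two families of $1$-shocks of general systems. In a concave-convex field he treats all shocks before the sonic endpoint of the shock curve. In a convex-concave field he treats outgoing shocks of moderate strength, meaning that $\eta(u_L|u_R)<\eta(u_L|u_+)$ for every $u_+$ on the crossing branch. In both cases the field must be genuinely nonlinear at $u_L$. He conjectured that the restriction on the strength can be dropped for outgoing shocks of \eqref{elast} with the cubic stress. The crossing branch is not covered in \cite{Cheng}, even for scalar equations.

\subsection{Main results}
Our first theorem removes every restriction on the shock, and also the trace hypothesis.

\begin{theorem}\label{main1}
Assume \eqref{stress}. Every Lax shock of \eqref{elast}, of either family, is $L^2$-stable in $\Sol_{ent}$, with constants depending only on $\tau$, the shock and $\V$. In particular, $S(x-\sigma_0t)$ is the only bounded weak solution with data $S$ that satisfies all convex entropy inequalities.
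\end{theorem}

The second theorem describes what the energy inequality alone can give. We state it and the next one for $1$-shocks. The last family is obtained by reflecting $x$.

\begin{theorem}\label{main2}
Let $\tau(w)=w^3+mw$ with $m>0$, and let $J_0$ be a Lax $1$-shock of \eqref{elast} with $w_L\ne0$.
\begin{enumerate}[label=(\roman*)]
\item If $w_Lw_R>0$, then $J_0$ is $a$-contractive for all small $a>0$ and $L^2$-stable in $\Sol_{tr}$, and hence in $\Sol_{Lax}$.
\item Otherwise, for $\V$ large enough, $\Sol_{tr}$ contains a second solution with data $S$.
\end{enumerate}
\end{theorem}

Part (i) proves Cheng's conjecture, and does so without the Lax condition on the perturbed solution. It comes from a criterion for general systems. Let $\A_{tr}$ be the set of jumps with $\Delta_\eta\ge0$, and let $\A_{Lax}\subset\A_{tr}$ consist of those that are trivial or satisfy \eqref{lax}. Given a set $\A$ of jumps, put
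\begin{gather*}
\K=\{(u_+,\sigma):(u_L,u_+,\sigma)\in\A,\ u_+\ne u_L,\ \sigma\le\lambda_1(u_L)\}\cup\{(u_L,\lambda_1(u_L))\},\\
F(u,\sigma)=q(u;u_R)-\sigma\eta(u|u_R).
\end{gather*}
Assumption (H) below, stated in Section \ref{assumptions}, involves only the jumps close to $J_0$.

\begin{theorem}\label{main3}
Let $(\A,\Sol)$ be $(\A_{tr},\Sol_{tr})$ or $(\A_{Lax},\Sol_{Lax})$, and let $J_0\in\A$ be a Lax $1$-shock of \eqref{hs} satisfying (H).
\begin{enumerate}[label=(\roman*)]
\item If
\begin{equation}\label{sign}
F<0\quad\text{on }\K\setminus\{(u_R,\sigma_0)\},
\end{equation}
then $J_0$ is $a$-contractive for all small $a>0$ and $L^2$-stable in $\Sol$.
\item If $F>0$ at some point of $\K$, then for all small $a>0$ the shock is not $a$-contractive in $\Sol$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main3} contains both general theorems of \cite{Cheng}. It also covers the sonic endpoint left open there, and in convex-concave fields it reduces the question for large outgoing shocks to the sign of one number. See Corollary \ref{fields}.
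\end{remark}

\begin{remark}
DiPerna \cite{DiPerna83} obtained solutions of \eqref{elast} in $\Sol_{ent}$ for large $L^\infty$ data by vanishing viscosity. These are not known to have the strong trace property, but Theorem \ref{main1} applies to them.
\end{remark}

\begin{remark}
We do not decide whether crossing shocks are stable in the class $\Sol_{Lax}$ defined by the energy alone. Theorem \ref{main3} also leaves out the borderline case in which $F\le0$ on $\K$ with a second zero.
\end{remark}

The relative entropy method goes back to Dafermos \cite{Dafermos79} and DiPerna \cite{DiPerna79}. Shifts and weights were brought into it by Leger \cite{Leger}, Leger \& Vasseur \cite{LV}, Vasseur \cite{Vasseur16} and Kang \& Vasseur \cite{KV}, and led to the weak-BV uniqueness theorem of Chen, Krupa \& Vasseur \cite{CKV}. Cheng treated scalar concave-convex fluxes in \cite{ChengScalar}. Without genuine nonlinearity there is also a well-posedness theory for small total variation \cite{AM,BDL}. For recent work on viscous shocks with a non-convex stress, see Huang, Wang \& Zhang \cite{HWZ}.

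The inviscid contraction results for systems just cited assume the strong trace property. Krupa \cite{Krupa} has shown that with a single entropy this cannot be avoided in general. He constructs a $p$-system, not genuinely nonlinear, with a Riemann solution that is unique among solutions with strong traces and not unique otherwise. Using all entropies, Golding \cite{Golding} (for isentropic Euler with $\gamma=3$) and Talamini \cite{Talamini} (for genuinely nonlinear $2\times2$ systems) obtained traces in an averaged sense. Such traces do not give Definition \ref{strongtrace}, and \cite{Krupa} records as unknown whether they suffice for the contraction theory. We do not prove Definition \ref{strongtrace} for entropy solutions either. We prove it for enough of their blow-ups, and show that this suffices to build a shift.

Several ideas are borrowed. The blow-up along a curve, followed by a Liouville theorem in a half-plane, is the scheme of Vasseur \cite{Vasseur01} and Talamini \cite{Talamini}. One-sided entropies are applied to isentropic solutions in \cite{AMT,Talamini}. The special entropies of Section \ref{entropies} are classical in nature \cite{Lax,Dafermos87,PT,Serre}. Adapting the entropy to the shock was done for scalar equations in \cite[Section 5.1]{Cheng}. The second solution in Theorem \ref{main2}(ii) is a nonclassical Riemann solution of the kind studied by LeFloch \& Thanh \cite{LT}.

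Section \ref{gen} sets up the method and states three main propositions. Section \ref{theorempf} constructs the shift and deduces Theorems \ref{main1} and \ref{main3} from them. The propositions are proved in Section \ref{proppf}. Section \ref{applications} applies Theorem \ref{main3} to the fields of \cite{Cheng} and to the cubic stress, which gives Theorem \ref{main2}.

\section{General framework}\label{gen}
\subsection{Assumptions on the system}\label{assumptions}
For general systems we need the following.

\noindent\textbf{Assumption (H)}
\begin{enumerate}[label=(\alph*)]
\item $\sigma_0<\lambda_1(u_L)$.
\item There is $C>0$ with the following property. For each $(u_-,u_+,\sigma)\in\A$ close enough to $J_0$, there is a $C^1$ arc of jumps $s\mapsto(u_-,S_{u_-}(s),\sigma_{u_-}(s))$ along which
\[
0\le-\sigma_{u_-}'(s)\le C\frac{\diff}{\diff s}\eta(u_-|S_{u_-}(s)).
\]
The arc contains $(u_-,u_+,\sigma)$ and a jump $(u_-,b,\sigma_b)$ with $|b-u_R|\le C|u_--u_L|$.
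\end{enumerate}

For \eqref{elast} we write
\[
c=\sqrt{\tau'(w)},\qquad Z(w)=\int_0^wc,\qquad z=v+Z(w),\qquad y=v-Z(w).
\]
Then $\lambda_1=-c$ and $\lambda_2=c$, with left eigenvectors $\nabla z$ and $\nabla y$. Enlarging the state space, we take $\V=\{|z|\le R,\ |y|\le R\}$. This set is convex because $|Z|$ is convex. We let $\A_{ent}$ be the set of jumps with $\Delta_\theta\ge0$ for all convex entropies $\theta$. By Lemma \ref{cauchy} below, it makes no difference whether convex entropies are defined on $\V$ or on $\R^2$.

The sets $\A_{tr},\A_{Lax},\A_{ent}$ are compact and contain all trivial jumps. From now on $\A$ is one of them. If a solution in the corresponding class has strong traces, then along each Lipschitz curve, at almost every time, either $u_-=u_+$ or $(u_-,u_+,\dot h)\in\A$; see \cite{LV}. For $\A_{ent}$ one applies this to a countable dense family of convex entropies. The letters $C$ and $\kappa$ denote large and small positive constants.

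\subsection{The method of contraction with shifts}
We allow different entropies on the two sides of the shift. Let $\eta_L,\eta_R$ be entropies with positive definite Hessians on $\V$, with fluxes $q_L,q_R$, and with nonnegative dissipation on $\A$. We require $\eta_L,\eta_L',q_L$ to vanish at $u_L$, and $\eta_R,\eta_R',q_R$ to vanish at $u_R$. Define
\begin{gather*}
E(t,x)=\int_{-\infty}^x\eta_L(u(t,x'))\diff x'+\int_x^\infty\eta_R(u(t,x'))\diff x',\\
D(u_-,u_+,\sigma)=N_\sigma\eta_R(u_+)-N_\sigma\eta_L(u_-),\qquad\psi=\eta_L-\eta_R,\qquad\phi=q_L-q_R.
\end{gather*}
For the pair $(\eta(\cdot|u_L),a\eta(\cdot|u_R))$, the left side of \eqref{contractive} is $D(u_-,u_+,\dot h)$. In general $D(u,u,\sigma)=\sigma\psi(u)-\phi(u)$, and the sign of the dissipation gives
\begin{equation}\label{mono}
D(u_-,u_+,\sigma)\le\min\{D(u_-,u_-,\sigma),D(u_+,u_+,\sigma)\}\quad\text{on }\A.
\end{equation}
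The next definition is a strict form of the criteria of Kang \& Vasseur \cite{KV}.

\begin{definition}
A pair $(\eta_L,\eta_R)$ as above is dissipative on $\A$ if:
\begin{enumerate}[label=(D\arabic*)]
\item $D<0$ at every jump of $\A\setminus\{J_0\}$ with $\psi(u_-)\le0\le\psi(u_+)$;
\item $D\le0$ on a neighborhood of $J_0$ in $\A$.
\end{enumerate}
\end{definition}

For trivial jumps, (D1) says that $\phi>0$ on $\{\psi=0\}$. The first two propositions produce dissipative pairs.

\begin{proposition}\label{mainprop1}
Suppose that $\sigma_0<\lambda_1(u_L)$, that \eqref{sign} holds, and that
\begin{equation}\label{local}
F(u_+,\sigma)\le C|u_--u_L|^2\quad\text{for all }(u_-,u_+,\sigma)\in\A\text{ near }J_0.
\end{equation}
Then $(\eta(\cdot|u_L),a\eta(\cdot|u_R))$ is dissipative on $\A$ for all small $a>0$. Moreover, (H) implies \eqref{local}.
\end{proposition}

\begin{proposition}\label{mainprop2}
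Under \eqref{stress}, every Lax $1$-shock of \eqref{elast} admits a pair that is dissipative on $\A_{ent}$.
\end{proposition}

The third takes the place of the trace hypothesis. A \emph{blow-up} of $u$ at $(t_0,x_0)$, $t_0>0$, is a limit in $L^1_{loc}(\R^2)$ of $u(t_0+r_nt,x_0+r_nx)$ for some $r_n\downarrow0$. We call the point \emph{regular} if some blow-up there has the strong trace property.

\begin{proposition}\label{mainprop3}
Assume \eqref{stress}, and let $u\in\Sol_{ent}$ solve \eqref{elast}.
\begin{enumerate}[label=(\roman*)]
\item For each Lipschitz $h$, the point $(t,h(t))$ is regular for almost every $t$.
\item For almost every $t$, the point $(t,x)$ is regular for all but countably many $x$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorems \ref{main1} \& \ref{main3}}\label{theorempf}
The reflection $(x,v)\mapsto(-x,-v)$ exchanges the two families of \eqref{elast}, so we consider only $1$-shocks. In Steps 1--5 we fix a dissipative pair, given by Proposition \ref{mainprop2} for Theorem \ref{main1} and by Proposition \ref{mainprop1} for Theorem \ref{main3}(i).

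\medskip\noindent\textbf{\underline{Step 1: The shift for solutions with strong traces}}

\begin{lemma}\label{shift}
There is $\Lambda\ge L$ with the following property. Let $u$ have the strong trace property, with nontrivial jumps in $\A$ at almost every time along each Lipschitz curve. Then there is a $\Lambda$-Lipschitz $h$ with $h(0)=0$ and $D(u_-,u_+,\dot h)\le0$ for almost every $t>0$.
\end{lemma}

\begin{proof}
Let $V=-K\psi$. We claim that for large $K$,
\begin{equation}\label{velocity}
\begin{aligned}
D(u,u,V(u))&\le0&&\text{on }\V,\\
D(u_-,u_+,\sigma)&\le0&&\text{on }\A\cap\{V(u_+)\le\sigma\le V(u_-)\}.
\end{aligned}
\end{equation}
The first expression is $-K\psi^2-\phi$, and $\phi>0$ on $\{\psi=0\}$. If the second inequality failed along a sequence $K\to\infty$, the offending jumps would accumulate at one with $\psi(u_-)\le0\le\psi(u_+)$ and $D\ge0$. By (D1) this is $J_0$, contrary to (D2). Fix such a $K$, and let $\Lambda=\max\{L,\max|V|\}$.

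For bounded measurable $G(t,x)$, a Filippov solution of $\dot h=G(t,h)$ is a Lipschitz function such that, for almost every $t$, $\dot h(t)$ lies between the essential lower and upper limits of $G(t,\cdot)$ at $h(t)$. The solutions with $h(0)=0$ form a nonempty set that is compact for locally uniform convergence \cite[\S7]{Filippov}. Take $G=V(u)$, and choose a solution $h$ minimizing $\int_0^\infty e^{-t}h\diff t$. We claim that almost everywhere
\begin{equation}\label{leftmost}
\min\{V(u_-),V(u_+)\}\le\dot h\le V(u_-).
\end{equation}
Only the upper bound needs proof. Let $\tilde G=G$ for $x<h(t)$, and $\tilde G=\min\{\dot h(t),V(u_-(t))\}$ for $x\ge h(t)$. Let $\tilde h$ be a Filippov solution for $\tilde G$ starting at $0$. Its derivative is at most $\dot h$ almost everywhere on $\{\tilde h>h\}$, so $\tilde h\le h$. The two derivatives agree almost everywhere on $\{\tilde h=h\}$, so $\tilde h$ is also a Filippov solution for $G$. Minimality gives $\tilde h=h$. The essential upper limit of $\tilde G(t,\cdot)$ at $h(t)$ is $V(u_-(t))$, which proves \eqref{leftmost}.

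At times when $\dot h=V(u_-)$, we conclude by \eqref{mono} and the first line of \eqref{velocity}. At almost all other times $V(u_+)\le\dot h<V(u_-)$, and the second line applies.
\end{proof}

This already gives the $a$-contraction in Theorem \ref{main3}(i).

\medskip\noindent\textbf{\underline{Step 2: The entropy balance}}

Let $u_0-S\in L^2$. Let $\T$ consist of $0$ and the Lebesgue points of $t\mapsto u(t)\in L^1_{loc}$. For $t_1<t_2$ in $\T$, any Lipschitz $h$ and any $\eps>0$,
\begin{multline}\label{ramp}
E(t_2,h(t_2))\le E(t_1,h(t_1))+C\eps\\
+\int_{t_1}^{t_2}\frac1\eps\int_0^\eps D\bigl(u(t,h(t)-x),u(t,h(t)+x),\dot h(t)\bigr)\diff x\diff t.
\end{multline}
To see this, test the inequality for $\eta_L$ with $\min\{1,(h(t)-x)_+/\eps\}$, and that for $\eta_R$ with $\min\{1,(x-h(t))_+/\eps\}$. Since $|q_L|\le C\eta_L$ and $|q_R|\le C\eta_R$, cutoffs at infinity that move inward fast enough contribute with a favorable sign. In particular $E$ is finite on $\T\times\R$, and $E(t,x)-Ct$ is nonincreasing in $t\in\T$.

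If $u$ has strong traces, we take $h$ from Lemma \ref{shift} and let $\eps\to0$. This shows that
\begin{equation}\label{decay}
t\mapsto E(t,h(t))\ \text{ is nonincreasing on }\T.
\end{equation}
In the next two steps we obtain \eqref{decay} for $u\in\Sol_{ent}$.

\medskip\noindent\textbf{\underline{Step 3: Regular points}}

Let $\mu_\theta=-\theta(u)_t-q_\theta(u)_x$ in $t>0$, and let $\mu=\mu_\eta$. For every entropy $\theta$, both $C\eta\pm\theta$ are convex on $\V$ when $C$ is large. Hence
\begin{equation}\label{dominate}
|\mu_\theta|\le C_\theta\,\mu.
\end{equation}
Repeating Step 2 with $\eta(\cdot|u_L)$ and $\eta(\cdot|u_R)$ and keeping the dissipation, we see that $\mu((0,T)\times\R)<\infty$ for every $T$. The balance laws for $\eta_L$ and $\eta_R$ then give
\begin{equation}\label{timelip}
|E(t',x)-E(t,x)|\le C(t'-t)+C\mu([t,t']\times\R),\qquad 0<t<t'\text{ in }\T.
\end{equation}
The measure $\mu$ does not charge $\{t\}\times\R$ at a Lebesgue time, and $E_x=\psi(u)$ is bounded. So $E$ is continuous on $(\T\setminus\{0\})\times\R$.

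We claim that at a regular point $(t_0,x_0)$ with $t_0\in\T$,
\begin{equation}\label{forward}
\liminf_{t\downarrow t_0,\ t\in\T}\ \frac1{t-t_0}\Bigl(\min_{|x-x_0|\le\Lambda(t-t_0)}E(t,x)-E(t_0,x_0)\Bigr)\le0.
\end{equation}
Let $U$ be a blow-up with strong traces, taken along $r_n$. It satisfies all convex entropy inequalities, so Lemma \ref{shift} provides a shift $H$ for $U$. Choose $s>0$ with $t_0+r_ns\in\T$ for all $n$. Apply \eqref{ramp} on $[t_0,t_0+r_ns]$ with the curve $x_0+r_nH((t-t_0)/r_n)$ and the width $r_n\eps$. Divide by $r_n$, let $n\to\infty$, and then let $\eps\to0$. We obtain
\[
\limsup_{n\to\infty}\frac{E(t_0+r_ns,x_0+r_nH(s))-E(t_0,x_0)}{r_n}\le\int_0^sD(U_-,U_+,\dot H)\diff t\le0,
\]
which proves \eqref{forward}.

\medskip\noindent\textbf{\underline{Step 4: The shift without strong traces}}

The minimum of $E(t,\cdot)$ might be attained only at points that are not regular. We avoid this by tilting $E$. The minimizer then either moves with the tilt, and so escapes any countable set, or sits at a corner, and corners lie on Lipschitz curves.

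\begin{lemma}\label{cone}
For $t_1<t_2$ in $\T$ and $x_1\in\R$,
\[
\min_{|x-x_1|\le\Lambda(t_2-t_1)}E(t_2,x)\le E(t_1,x_1).
\]
\end{lemma}

\begin{proof}
Let $K=2+\max|\psi|$. For $t\in\T\cap[t_1,t_2]$ and $|p|<1$, set
\begin{gather*}
G(t,x)=E(t,x)+K\bigl(|x-x_1|-\Lambda(t-t_1)\bigr)_+,\\
m_p(t)=\min_{x\in\R}\bigl(G(t,x)-p(x-x_1)\bigr).
\end{gather*}
Minimizers exist and satisfy $|x-x_1|\le\Lambda(t-t_1)$. Also $m_p(t_1)=E(t_1,x_1)$, and $m_p(t)-Ct$ is nonincreasing.

Call $(t,x)$ a \emph{corner} if $x$ is a minimizer at time $t$ for two values of $p$. At a corner there are rational numbers $p_0$ and $\delta>0$ with
\begin{equation}\label{corner}
G(t,x')-G(t,x)\ge p_0(x'-x)+\delta|x'-x|\quad\text{for all }x'.
\end{equation}
Let $T_j$ be the set of $t\in\T\cap(t_1,t_2)$ such that $|G(t',x)-G(t,x)|\le j|t'-t|$ for all $x$ and all $t'\in\T\cap(t_1,t_2)$. By \eqref{timelip} and the differentiability of monotone functions, $\bigcup_{j\in\mathbb N}T_j$ has full measure in $(t_1,t_2)$. Suppose that $(t,x)$ and $(t',x')$ satisfy \eqref{corner} with the same $p_0,\delta$, and that $t,t'\in T_j$. Adding the two inequalities gives $\delta|x-x'|\le j|t-t'|$. Thus, outside a null set of times, the corners lie on countably many Lipschitz graphs.

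By Proposition \ref{mainprop3}, at almost every time all corners are regular and only countably many points are not. Fix such a time. A point that is not regular is a minimizer for at most one $p$. So for all but countably many $p$, every minimizer is regular. The penalty in $G$ does not increase along $\Lambda$-Lipschitz curves. Hence, for these $p$, \eqref{forward} bounds the lower right Dini derivative of $m_p$ along $\T$ by $\Lambda|p|$.

This Dini derivative is measurable in $(t,p)$, since $m_p(t)$ is jointly continuous for $t>t_1$. By Fubini's theorem, for almost every $p$ the bound holds at almost every $t$. As $m_p-Ct$ is nonincreasing, it follows that
\[
m_p(t_2)\le E(t_1,x_1)+\Lambda|p|(t_2-t_1)
\]
for almost every $p$. Let $p\to0$.
\end{proof}

Take increasing finite subsets of $\T$ that contain $0$ and have dense union. On each, apply Lemma \ref{cone} successively, starting from $(0,0)$, and interpolate linearly. A subsequence of these $\Lambda$-Lipschitz curves converges locally uniformly to some $h$ with $h(0)=0$. The function $E(t,h(t))$ is nonincreasing on the union of the finite sets, and \eqref{decay} follows by continuity.

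\medskip\noindent\textbf{\underline{Step 5: The stability estimates}}

The entropies $\eta_L$ and $\eta_R$ are comparable to $|u-u_L|^2$ and $|u-u_R|^2$. So \eqref{decay} gives the first line of \eqref{stable} on $\T$, and weak lower semicontinuity extends it to all times.

Fix $t>0$. Let $\varphi(x)$ equal $1$ for $|x|\le\Lambda t$, vanish for $|x|\ge2\Lambda t$, and be affine in between. With $\bar u(t',x)=S(x-\sigma_0t')$, the equation gives
\[
\int\varphi\,(u-\bar u)(t)\diff x=\int\varphi\,(u_0-S)\diff x+\int_0^t\!\!\int\varphi'\,(f(u)-f(\bar u))\diff x\diff t'.
\]
On the support of $\varphi'$ we have $\bar u(t',x)=S(x-h(t'))$. By the Cauchy--Schwarz inequality, the right side is $O(\sqrt t\,\|u_0-S\|_{L^2})$. The left side equals $(h(t)-\sigma_0t)(u_L-u_R)$ up to an error of the same size. This proves \eqref{stable}, and with it Theorems \ref{main1} and \ref{main3}(i).

\medskip\noindent\textbf{\underline{Step 6: Necessity of the sign condition}}

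Take the pair $(\eta(\cdot|u_L),a\eta(\cdot|u_R))$, and let $F(u_*,\sigma)>0$ with $(u_*,\sigma)\in\K$.

If $u_*\ne u_L$, consider the solution consisting of the single jump $(u_L,u_*,\sigma)$ issuing from the origin. For small $a$ we have $\psi(u_L)<0<\psi(u_*)$. Let $h$ be any shift, and put $X=h-\sigma t$. Since $D(u_L,u_*,\sigma)=aF(u_*,\sigma)$, inequality \eqref{mono} gives
\[
\int_0^tD(u_-,u_+,\dot h)\diff t'\ge aF(u_*,\sigma)\,t+\psi(u_*)\max\{X(t),0\}+\psi(u_L)\min\{X(t),0\}>0.
\]
So \eqref{contractive} fails.

If $u_*=u_L$, then $\sigma=\lambda_1(u_L)$. On a ray from $u_L$ along the first eigenvector, choose $b$ with $\psi(b)=0$. Then $|b-u_L|=O(\sqrt a)$, and Taylor's formula gives $N_\sigma\eta_L(b)=o(a)$. For the constant solution $b$ and any shift, $D=aF(b,\sigma)+o(a)>0$. This proves Theorem \ref{main3}(ii).\qed

\section{Proof of Propositions \ref{mainprop1}, \ref{mainprop2} \& \ref{mainprop3}}\label{proppf}
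\subsection{Proof of Proposition \ref{mainprop1}}
We use a form of Lax's dissipation formula, as in \cite{Vasseur16}. Along a $C^1$ arc of jumps from $u$, and for any state $b$,
\begin{equation}\label{laxformula}
\frac{\diff}{\diff s}\bigl(q(S_u;b)-\sigma_u\eta(S_u|b)\bigr)=\sigma_u'\,\bigl(\eta(u|S_u)-\eta(u|b)\bigr).
\end{equation}
Indeed $(f'(S_u)-\sigma_u)S_u'=\sigma_u'(S_u-u)$, so the left side is $\sigma_u'$ times $(\eta'(S_u)-\eta'(b))(S_u-u)-\eta(S_u|b)$, and this factor equals $\eta(u|S_u)-\eta(u|b)$.

Assume (H). On the arc in (H)(b), the difference $\eta(u_-|S_{u_-})-\eta(u_-|b)$ has the sign of $\sigma_b-\sigma_{u_-}$ and modulus at least $|\sigma_b-\sigma_{u_-}|/C$. Integrating \eqref{laxformula} from $b$ to $u_+$ gives
\[
q(u_+;b)-\sigma\eta(u_+|b)\le-\kappa|\sigma-\sigma_b|^2.
\]
The two jump relations give $f(u_+)-f(b)-\sigma(u_+-b)=(\sigma-\sigma_b)(b-u_-)$. Therefore
\begin{align*}
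F(u_+,\sigma)&=q(u_+;b)-\sigma\eta(u_+|b)+F(b,\sigma)+(\sigma-\sigma_b)(\eta'(b)-\eta'(u_R))(b-u_-)\\
&\le-\kappa|\sigma-\sigma_b|^2+C|b-u_R|^2+C|\sigma-\sigma_b||b-u_R|\le C|u_--u_L|^2.
\end{align*}
This is \eqref{local}. No lower bound on $|\sigma_{u_-}'|$ was needed, which is why $J_0$ may be sonic on the right.

We turn to the first assertion. Since $\eta''f'$ is symmetric, $\eta''(f'-\lambda_1)$ is positive semidefinite. Taylor's formula gives
\begin{equation}\label{leftflux}
N_\sigma\eta_L(u)\ge(\lambda_1(u)-\sigma-o(1))\,\eta(u|u_L)\quad\text{as }u\to u_L.
\end{equation}
By \eqref{local} and \eqref{leftflux}, on an open neighborhood $\Nb$ of $J_0$ in $\A$ we have $D\le(Ca-\kappa)|u_--u_L|^2$. If $u_-=u_L$, then $D=aF$ and \eqref{sign} applies. So for small $a$ we have $D<0$ on $\Nb\setminus\{J_0\}$, and (D2) holds.

Let $\widehat\K$ consist of the nontrivial jumps in $\A$ with $\sigma\le\lambda_1(u_-)$ and of the triples $(u,u,\lambda_1(u))$. When nontrivial jumps converge to a trivial one, the limiting speed is an eigenvalue. Hence $\widehat\K$ is compact. By \eqref{sign}, $F(u_+,\sigma)\le-\kappa$ on $\widehat\K\setminus\Nb$ whenever $u_-$ is close to $u_L$. If $\psi(u_-)\le0$, then $\eta(u_-|u_L)\le Ca$, and \eqref{leftflux} gives $D\le-\kappa a+o(a)<0$ on this set.

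Finally, consider a jump outside $\widehat\K$ with $\psi(u_-)\le0\le\psi(u_+)$. Either $\sigma>\lambda_1(u_-)$, or the jump is trivial and $\psi(u_-)=0$. In both cases \eqref{mono} gives
\[
D(u_-,u_+,\sigma)\le D(u_-,u_-,\sigma)\le D(u_-,u_-,\lambda_1(u_-))<0.
\]
This proves (D1).\qed

\subsection{Shocks and entropies of elastodynamics}\label{entropies}
Write $[\,\cdot\,]$ for the difference across a jump. The nontrivial jumps from $u_-$ with negative speed are parametrized by $w\ne w_-$:
\[
\sigma=-\gamma(w),\qquad\gamma(w)^2=\frac{\tau(w)-\tau(w_-)}{w-w_-},\qquad S_{u_-}(w)=\bigl(w,\ v_-+\gamma(w)(w-w_-)\bigr).
\]
We set $\gamma(w_-)=c(w_-)$, and record three facts.
\begin{enumerate}[label=(S\arabic*)]
\item For every nontrivial jump, $|[v]|=\sqrt{[\tau][w]}>|[Z]|$ by the Cauchy--Schwarz inequality. So $[z]$ and $[y]$ are nonzero and have the sign of $[v]$. Both $v$ and $z$ increase strictly along $S_{u_-}$.
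\item The derivative $\frac{\diff}{\diff w}\eta(u_-|S_{u_-})=\tau'(w)[w]+\frac12\frac{\diff}{\diff w}([\tau][w])$ is nonzero and has the sign of $[w]$.
\item If $\gamma(w)\ge c(w_-)$, then $c(w)>\gamma(w)$ and $[w]\gamma'(w)>0$. Indeed $\gamma^2$ is the mean of $\tau'$, which by \eqref{stress} is less than its larger endpoint value, and $[w](\gamma^2)'=c^2-\gamma^2$.
\end{enumerate}
Take $u_-=u_L$ with $w_L\ge0$. By (S3), the $w\ne w_L$ with $\gamma(w)\ge c(w_L)$ form the interval $(w_L,\infty)$ and a possibly empty interval in $(-\infty,0)$. On each of them $\gamma$ increases strictly with $|w|$.

Write an entropy and its flux as
\[
\theta=c^{-1/2}(A+B),\qquad q_\theta=c^{1/2}(B-A).
\]
In the variables $(Z,v)$, the relations $\partial_vq_\theta=-\theta_w$ and $\partial_wq_\theta=-c^2\theta_v$ become
\begin{equation}\label{AB}
A_Z-A_v=\Gamma B,\qquad B_Z+B_v=\Gamma A,\qquad\Gamma(Z)=\frac{c'(w)}{2c(w)^2}.
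\end{equation}
The same relations give the Hessian with respect to $(w,v)$:
\begin{equation}\label{hessian}
\theta''=c^{-1/2}\bigl(A_{vv}\,\nabla z\otimes\nabla z+B_{vv}\,\nabla y\otimes\nabla y\bigr).
\end{equation}
For $C^2$ data on a line $Z=Z_0$, the linear system \eqref{AB} has a unique $C^2$ solution in the plane. The set $\V$ is the domain of determinacy of the segment $\V\cap\{w=0\}$.

\begin{lemma}\label{cauchy}
\begin{enumerate}[label=(\roman*)]
\item An entropy is convex on $\V$ (or on $\R^2$) if and only if $A$ and $B$ are convex in $v$ on $\V\cap\{w=0\}$ (or on $\{w=0\}$). In particular, a convex entropy on $\V$ extends to a convex entropy on $\R^2$.
\item Let $|Z_0|\le R$ and $g\in C^2(\R)$. The solution with $A=g(z)$ and $B=0$ on $Z=Z_0$ satisfies, on $\V$ and for $j=0,1,2$,
\begin{equation}\label{kernel}
|\partial_v^jA-g^{(j)}(z)|+|\partial_v^jB|\le C\Bigl|\int_{y+2Z_0}^z|g^{(j)}(\zeta)|\diff\zeta\Bigr|,
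\end{equation}
with $C$ independent of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
With data $A=g(z)$ and $B=\tilde g(y)$ on $Z=Z_0$, system \eqref{AB} reads
\begin{align*}
A(Z,v)&=g(z)+\int_{Z_0}^Z\Gamma(Z')B(Z',z-Z')\diff Z',\\
B(Z,v)&=\tilde g(y)+\int_{Z_0}^Z\Gamma(Z')A(Z',y+Z')\diff Z'.
\end{align*}
These equations commute with $\partial_v$ and are solved by a Neumann series. Since $\Gamma$ has the sign of $Z$, the integral operators preserve positivity when $Z_0=0$. Applied to $(A_{vv},B_{vv})$, this and \eqref{hessian} give (i). The extension is obtained by extending the data as convex $C^2$ functions.

For (ii), the first correction in the series is $\int_{Z_0}^Z\Gamma(Z')g(y+2Z')\diff Z'$. The intervals of dependence are nested. By induction, the $l$-th correction is at most $C^l|Z-Z_0|^{l-1}/(l-1)!$ times $|\int_{y+2Z_0}^z|g||$. Sum over $l$, and argue in the same way for $g'$ and $g''$.
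\end{proof}

When we say that an entropy vanishes on a set, we mean that its flux does too.

\begin{lemma}\label{onesided}
Let $\xi$ be one of $z,-z,y,-y$, and let $k\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $\xi(\bar u)>k$, there is an entropy $\beta$ vanishing on $\{\xi\le k\}$ with any prescribed value of $(\beta,q_\beta)(\bar u)\in\R^2$.
\item There is an entropy $\alpha$ on $\V$ that vanishes on $\{\xi\le k\}$, is positive on $\{\xi>k\}$, and satisfies $\kappa\alpha\le|q_\alpha|\le C\alpha$. Here $q_\alpha\le0$ if $\xi=\pm z$, and $q_\alpha\ge0$ if $\xi=\pm y$. On $w=0$ it satisfies $|A_{vv}|+|B_{vv}|\le C(\xi-k)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\xi=z$. The other cases follow by reflecting $v$ and $w$.

(i) The entropy equation is $2\theta_{zy}=\Gamma(\theta_z-\theta_y)$. Its Goursat problem is uniquely solvable for smooth compatible data on two crossing characteristics \cite[Section 9.3]{Serre}. Given $\bar y$ and $g\in C_c^\infty(k,\infty)$, prescribe $\beta=0$ on $z=k$ and $\beta=\int_k^zg$ on $y=\bar y$. Then $\beta=0$ on $\{z\le k\}$, and we normalize $q_\beta$ to vanish there. Let $\lambda(\zeta)$ be the value of $\lambda_1$ at $(z,y)=(\zeta,\bar y)$. Since $\partial_zq_\beta=\lambda_1\partial_z\beta$,
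\begin{equation}\label{goursat}
(\beta,q_\beta)=\int_k^zg(\zeta)\,(1,\lambda(\zeta))\diff\zeta\quad\text{on }y=\bar y.
\end{equation}
By \eqref{stress}, $\lambda$ takes each value at most twice. So for $z>k$ these integrals fill $\R^2$.

(ii) Apply Lemma \ref{cauchy}(ii) with $Z_0=-R$ and $g(\zeta)=(\zeta-k)_+^3e^{K\zeta}$. On $\V$ we have $y+2Z_0\le z$, and $\int_{-\infty}^zg\le g(z)/K$. For large $K$ this gives $|A-g(z)|+|B|\le g(z)/2$, which implies the stated signs and bounds. The last assertion is \eqref{kernel} with $j=2$.
\end{proof}

For a compact interval $I$ with nonempty interior, let $Q_I=\{u:z\in I,\ y\in I\}$. Let $\chi_I$ be the entropy with $A=B=\dist(v,I)^3$ on $w=0$. It is convex, and it vanishes on $Q_I$ together with its gradient.

\begin{lemma}\label{square}
Let $(u_-,u_+,\sigma)\in\A_{ent}$ be nontrivial.
\begin{enumerate}[label=(\roman*)]
\item If $\Delta_{\chi_I}=0$ at this jump, then $u_-,u_+\in Q_I$.
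\item If $z_->\max\{y_-,z_+,y_+\}$, then $\sigma\le\lambda_1(u_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\max\{z_-,z_+\}>\max I$; the three other ways of leaving $Q_I$ are handled alike. By (S1) there is $k>\max I$ strictly between $z_-$ and $z_+$. Lemma \ref{onesided}(i) gives an entropy $\beta$ vanishing on $\{z\le k\}$ with $\Delta_\beta\ne0$. Its data on $w=0$ vanish for $v\le k$, so $C\chi_I\pm\beta$ are convex on $\V$ by Lemma \ref{cauchy}(i). Thus $0<|\Delta_\beta|\le C\Delta_{\chi_I}$.

(ii) Let $\theta$ be the convex entropy of Lemma \ref{cauchy}(ii) with $Z_0=0$ and $g=(\zeta-k)_+^3$, where $k\uparrow z_-$. By \eqref{kernel} it vanishes at $u_+$, and
\[
0\le\Delta_\theta=N_\sigma\theta(u_-)=c(w_-)^{-1/2}g(z_-)\bigl(\lambda_1(u_-)-\sigma+O(z_--k)\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{mainprop2}}\label{pairs}
The change $u\mapsto-u$ replaces $\tau(w)$ by $-\tau(-w)$ and preserves \eqref{stress}. We may therefore assume that $0\le w_L<w_R$ or $w_R<0<w_L$.

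\medskip\noindent\textbf{Outgoing shocks: $0\le w_L<w_R$.}
By (S2) and (S3), Assumption (H) holds for the energy and each of the sets $\A$, with $b=S_{u_-}(w_R)$. By \eqref{laxformula} with $b=u_R$,
\begin{equation}\label{outgoing}
F(S_{u_L}(w),-\gamma(w))<0\quad\text{for }w\ge w_L,\ w\ne w_R.
\end{equation}
Let $I=[y_L,z_R]$. By (S1), $u_L,u_R\in Q_I$. Replacing $\eta$ by $\tilde\eta=\eta+K\chi_I$ replaces $F$ at a jump by
\[
\tilde F(u_+,\sigma)=F(u_+,\sigma)+KN_\sigma\chi_I(u_-)-K\Delta_{\chi_I}.
\]
The middle term is $O(|u_--u_L|^2)$, so \eqref{local} holds for $\tilde\eta$ on $\A_{ent}$.

The set $\K\cap\{w_+\le0,\ F\ge0\}$ is compact, and by \eqref{outgoing} it contains only nontrivial jumps. These have $y_+<y_L$, so $\Delta_{\chi_I}>0$ on the set by Lemma \ref{square}(i). For large $K$, then, $\tilde F$ satisfies \eqref{sign}. Proposition \ref{mainprop1}, applied to $\tilde\eta$, gives the pair.

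\medskip\noindent\textbf{Crossing shocks: $w_R<0<w_L$.}
By (S1) and (S3),
\[
z_R<y_R<y_L<z_L,\qquad\lambda_1(u_R)<\sigma_0\le\lambda_1(u_L).
\]
Let $I=[z_R,z_L]$. We first find a pair that works inside $Q_I$, and then correct it outside. For a state $u$ and a speed $\sigma$, write
\[
\nu=\sigma-\sigma_0,\qquad d(u,\sigma)=f(u)-f(u_L)-\sigma(u-u_L).
\]
In Steps 1--4, $\B$ is a small open ball around $u_L$ and $\Nb$ is a small open neighborhood of $J_0$ in $\A_{ent}$. These sets and all constants are independent of the small parameters $\rho$ and $a$. By Lemma \ref{square}(ii), $\sigma\le\lambda_1(u_-)$ on $\Nb$.

\medskip\noindent\textbf{\underline{Step 1: The left entropy}}

Let $\eta_L^0=\eta(\cdot|u_L)$. We claim that
\begin{align}
N_{\sigma_0}\eta_L^0(u)&\ge\kappa\bigl(|d(u,\sigma_0)|^2+|u-u_L|^3\bigr)&&\text{on }\B\cap\{z\le z_L\},\label{L1}\\
N_\sigma\eta_L^0(u_-)&\ge\kappa\bigl(|d(u_-,\sigma)|^2+|u_--u_L|^3\bigr)-C\nu_+^3&&\text{on }\Nb,\label{L2}
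\end{align}
where $\nu_+=\max\{\nu,0\}$. If $\sigma_0<\lambda_1(u_L)$, both follow from \eqref{leftflux}.

Suppose that $\sigma_0=-c(w_L)$. Put $\omega=w-w_L$. The second component of $d$ is $d_2=|\sigma|(v-v_L)-(\tau(w)-\tau(w_L))$. Since $q(u;u_L)=-(v-v_L)(\tau(w)-\tau(w_L))$, completing the square gives, for $\sigma<0$,
\[
|\sigma|N_\sigma\eta_L^0(u)=\tfrac12d_2^2+P,\qquad P=\int_{w_L}^w(\sigma^2-\tau'(r))(\tau(r)-\tau(w_L))\diff r.
\]
Also $|\sigma|d_1+d_2=\int_{w_L}^w(\sigma^2-\tau')$. Hence
\[
|d|\le C|d_2|+C|\omega|(|\omega|+|\nu|),\qquad|u-u_L|\le C(|d_2|+|\omega|).
\]
The desired bound therefore holds whenever
\begin{equation}\label{P}
P\ge\kappa\omega^2(|\omega|+|\nu|)-C\nu_+^3.
\end{equation}

Recall that $\tau''(w_L)>0$. If $\omega\le0$, then $\sigma^2-\tau'(r)\ge\kappa(|r-w_L|+|\nu|)-C\nu_+$ on $[w,w_L]$, and \eqref{P} follows by Young's inequality. If $\omega>0$ and $\sigma\le\lambda_1(u)$, put $e=\sigma^2-\tau'(w)\ge0$. Then $\sigma^2-\tau'(r)\ge e+\kappa(w-r)$ on $[w_L,w]$ and $|\nu|\le C(e+\omega)$, so \eqref{P} holds again. It remains to prove \eqref{L1} for $\omega>0$. There $z\le z_L$ forces $v<v_L$, so $|d_2|\ge\kappa\omega$, and $P=O(\omega^3)$ is absorbed by $d_2^2$.

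\medskip\noindent\textbf{\underline{Step 2: The right entropy}}

We use an entropy that is sharply bent at $u_R$ and almost affine near $u_L$. Define $g$ by
\[
g''(\zeta)=\rho^{-1}\bigl(2-|\zeta-z_R|/\rho\bigr)_+,\qquad g=0\ \text{ on }[z_R+2\rho,\infty).
\]
Then $\int g''=4$, $g'(z_R)=-2$ and $g(z_R)=O(\rho)$. Let $\vartheta$ be the convex entropy of Lemma \ref{cauchy}(ii) with $Z_0=0$, and set
\[
\Theta=\vartheta(\cdot|u_R)+\rho\,\eta(\cdot|u_R),
\]
with the corresponding relative flux. Its Hessian is positive definite. By \eqref{kernel} and \eqref{hessian}, $\Theta$ and $q_\Theta$ are bounded on $\V$ uniformly in $\rho$, and
\begin{equation}\label{Thess}
\Theta''=c^{-1/2}g''(z)\,\nabla z\otimes\nabla z+O(1).
\end{equation}

Estimate \eqref{kernel} also shows that $\vartheta$ vanishes on $\B$. At $u_R$ it involves only the values of $g$ on $[z_R,y_R]$. Using $\vartheta_w=-\partial_vq_\vartheta$, we find that $\vartheta(u_R)$ and $q_\vartheta(u_R)$ are $O(\rho)$, and that $\vartheta'(u_R)=-\ell+O(\rho)$ with $\ell=2c(w_R)^{-1/2}\nabla z(u_R)$. Thus on $\B$,
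\[
\Theta(u)=\ell\cdot(u-u_R)+O(\rho),\qquad q_\Theta(u)=\ell\cdot(f(u)-f(u_R))+O(\rho).
\]
Both $\ell$ and $u_L-u_R$ have positive components, and $\sigma_0<0$. By the jump relation for $J_0$,
\begin{equation}\label{TB}
\Theta\ge\kappa,\qquad q_\Theta\le-\kappa,\qquad N_{\sigma_0}\Theta(u)=\ell\cdot d(u,\sigma_0)+O(\rho)\qquad\text{on }\B.
\end{equation}

Now take a jump in $\Nb$, and write $d=d(u_-,\sigma)$. We claim that, for a fixed small $\eps_0>0$,
\begin{equation}\label{R}
N_\sigma\Theta(u_+)\le
\begin{cases}
C|d|^2/\rho&\text{if }|d|>\eps_0|\nu|,\\
-\kappa\nu^2/(\rho+|\nu|)&\text{if }|d|\le\eps_0|\nu|.
\end{cases}
\end{equation}
Let $\delta=u_+-u_R$. The jump relations give
\begin{equation}\label{delta}
f(u_+)-f(u_R)-\sigma\delta=d-\nu(u_L-u_R).
\end{equation}
The matrix $f'(u_R)-\sigma_0$ is invertible, so $|\delta|\le C(|d|+|\nu|)$. With $u^s=u_R+s\delta$, an integration by parts gives
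\begin{equation}\label{parts}
N_\sigma\Theta(u_+)=\int_0^1\delta\cdot\Theta''(u^s)\bigl(f(u_+)-f(u^s)-\sigma(u_+-u^s)\bigr)\diff s.
\end{equation}
The first case of \eqref{R} follows because $|\Theta''|\le C/\rho$.

In the second case $|\delta|\le C|\nu|$. Multiplying \eqref{delta} by the left eigenvector $\ell$ gives
\[
(\lambda_1(u_R)-\sigma_0)\,\ell\cdot\delta=-\nu\,\ell\cdot(u_L-u_R)+O(\eps_0|\nu|+\nu^2),
\]
so $|\ell\cdot\delta|\ge\kappa|\nu|$. The last factor in \eqref{parts} is $(1-s)\bigl((f'(u_R)-\sigma_0)\delta+O(\nu^2)\bigr)$. By \eqref{Thess} and $\lambda_1(u_R)<\sigma_0$,
\[
N_\sigma\Theta(u_+)\le-\kappa\nu^2\int_0^1(1-s)g''(z(u^s))\diff s+C\nu^2.
\]
We have $g''(z(u^s))\ge1/\rho$ for $s\le\kappa\rho/(\rho+|\nu|)$, so the integral is at least $\kappa/(\rho+|\nu|)$. This absorbs $C\nu^2$ when $\rho$ and $\Nb$ are small, and \eqref{R} is proved.

\medskip\noindent\textbf{\underline{Step 3: Choice of the weight}}

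Let $\psi^0,\phi^0,D^0$ belong to the pair $(\eta_L^0,a\Theta)$, and take
\[
\rho=a^{3/4},\qquad\text{so that}\qquad a\ll\rho\ll\sqrt a.
\]
If $\psi^0(u)\le0$, then $|u-u_L|\le C\sqrt a$. By \eqref{TB} there is $\kappa_1>0$ such that $\psi^0(u)\le-\kappa_1a$ whenever $|u-u_L|\le\kappa_1\sqrt a$. By \eqref{L1}, \eqref{TB} and Young's inequality,
\[
D^0(u,u,\sigma)\le C_1a\rho-\kappa|u-u_L|^3+\nu\psi^0(u)\quad\text{on }\B\cap\{z\le z_L\}.
\]
Let $M=2C_1/\kappa_1$. For small $a$ and $u\in\B\cap\{z\le z_L\}$ we deduce that
\begin{equation}\label{cont}
D^0(u,u,\sigma)<0\quad\text{if}\quad
\begin{cases}
\psi^0(u)\le0\text{ and }\nu\ge M\rho,&\text{or}\\
\psi^0(u)\ge0\text{ and }\nu\le M\rho.&
\end{cases}
\end{equation}
Indeed, if $|u-u_L|\le\kappa_1\sqrt a$, only the first case can occur, and $\nu\psi^0\le-2C_1a\rho$. Otherwise, in both cases $C_1a\rho+\nu\psi^0\le C\rho|u-u_L|^2\le Ca^{1/4}|u-u_L|^3$.

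We also have
\begin{equation}\label{near}
D^0<0\quad\text{on }(\Nb\setminus\{J_0\})\cap\{\nu\le M\rho\}.
\end{equation}
On this set $\nu_+^3\le M\rho\nu_+^2$. If $|d|>\eps_0|\nu|$, then \eqref{L2} and \eqref{R} give $D^0\le(Ca/\rho+C\rho-\kappa)|d|^2<0$. If $|d|\le\eps_0|\nu|$, they give
\[
D^0\le-\frac{\kappa a\nu^2}{\rho+|\nu|}+C\rho\nu_+^2-\kappa|u_--u_L|^3.
\]
The first term absorbs the second because $\nu_+\le M\rho$ and $\rho^2\ll a$. So $D^0<0$ unless $\nu=0$ and $u_-=u_L$, and in that case \eqref{delta} shows that the jump is $J_0$.

\medskip\noindent\textbf{\underline{Step 4: Jumps inside $Q_I$}}

For small $a$, every jump of $\A_{ent}\setminus\{J_0\}$ satisfies
\begin{equation}\label{inside}
D^0<0\quad\text{if }u_\pm\in Q_I\text{ and }\psi^0(u_-)\le0\le\psi^0(u_+).
\end{equation}
If $\nu\ge M\rho$, use \eqref{mono} and apply \eqref{cont} at $u_-$. If $\nu\le M\rho$ and $u_+\in\B$, do the same at $u_+$. By \eqref{near}, it suffices to show that the remaining jumps lie in $\Nb$. Any limit of them as $a\to0$ is a nontrivial jump $(u_L,u_+,\sigma)$ with $\sigma\le\sigma_0$ and $u_+\in Q_I$. Since $z_+\le z_L$, it lies on the crossing branch. There $\sigma\le\sigma_0$ gives $w_+\le w_R$, while $z_+\ge z_R$ gives $w_+\ge w_R$. So the limit is $J_0$, and \eqref{inside} follows.

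We further have
\begin{equation}\label{fluxsign}
\phi^0>0\quad\text{on }\Sigma:=\{z=z_L\}\cup\{z\le z_L,\ \psi^0=0\}.
\end{equation}
On the second set this is \eqref{cont}. On the first, $q(u;u_L)=(Z(w)-Z(w_L))(\tau(w)-\tau(w_L))$ is nonnegative, and it is bounded away from zero outside $\B$. The term $-aq_\Theta$ is positive on $\B$ and $O(a)$ elsewhere. We now fix $a$.

\medskip\noindent\textbf{\underline{Step 5: Correction outside $Q_I$}}

Take $\alpha$ from Lemma \ref{onesided}(ii) with $\xi=z$ and $k=z_L$, and define
\[
\eta_L=\eta_L^0+K'\chi_I,\qquad\eta_R=a\Theta+K\alpha+K'\chi_I.
\]
By Lemma \ref{cauchy}(i), $K\alpha+K'\chi_I$ is convex when $K'\ge CK$. The added entropies vanish on $Q_I$ with their gradients, so the normalizations at $u_L$ and $u_R$ hold. We have
\begin{gather*}
\psi=\psi^0-K\alpha,\qquad\phi=\phi^0-Kq_\alpha\ge\phi^0,\\
D=D^1-K'\Delta_{\chi_I},\qquad D^1:=D^0+KN_\sigma\alpha(u_+).
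\end{gather*}
As $K\to\infty$, the zeros of $\psi$ accumulate only on $\Sigma$. By \eqref{fluxsign} we may fix $K$ so that $\phi>0$ on $\{\psi=0\}$.

On a small open neighborhood $\Nb'$ of $J_0$, the entropy $\alpha$ vanishes at $u_+$ and $\nu\le M\rho$. So $D\le D^0<0$ on $\Nb'\setminus\{J_0\}$, by \eqref{near}. This gives (D2), and (D1) on $\Nb'$.

The jumps outside $\Nb'$ with $\psi(u_-)\le0\le\psi(u_+)$ form a compact set independent of $K'$. Consider one of them with $\Delta_{\chi_I}=0$. If it is trivial, then $D^1=-\phi<0$. If not, then $u_\pm\in Q_I$ by Lemma \ref{square}(i), and $D^1=D^0<0$ by \eqref{inside}. Since $\Delta_{\chi_I}\ge0$, compactness gives $D<0$ on the whole set for large $K'$. This proves (D1).\qed

\subsection{Proof of Proposition \ref{mainprop3}}
We use DiPerna's compactness theorem \cite{DiPerna83}; see also \cite{Gripenberg}. Under \eqref{stress}, if $u_n$ is bounded in $L^\infty$ on an open set, and $\theta(u_n)_t+q_\theta(u_n)_x$ is precompact in $H^{-1}_{loc}$ for every entropy $\theta$, then a subsequence converges almost everywhere.

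For $\V$-valued entropy solutions, the positive measures $\mu$ are locally uniformly bounded, being divergences of bounded fields. So \eqref{dominate} and Murat's lemma verify the hypothesis. In particular, blow-ups exist at every point.

Call a solution \emph{isentropic} if $\mu_\theta=0$ for all $\theta$. The first lemma is the analogue for \eqref{elast} of Talamini's theorem for genuinely nonlinear systems \cite{Talamini}.

\begin{lemma}\label{liouville}
Let $U$ be measurable and $\V$-valued on $\Omega=\{x>\sigma t\}$ or on $\Omega=\{x<\sigma t\}$. Suppose that for each entropy $\theta$ there is a constant $n_\theta$ with
\begin{equation}\label{normal}
\partial_t(\one_\Omega\theta(U))+\partial_x(\one_\Omega q_\theta(U))=n_\theta\,\delta(x-\sigma t)\quad\text{in }\R^2.
\end{equation}
Then $U$ is constant.
\end{lemma}

\begin{proof}
By the symmetry $(t,x)\mapsto(-t,-x)$ we take $\Omega=\{X>0\}$, where $X=x-\sigma t$. Assume $\sigma\le0$; for $\sigma>0$, exchange the roles of $z$ and $y$. In the coordinates $(t,X)$, each entropy has a Lipschitz potential with
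\[
\partial_t\Phi_\theta=N_\sigma\theta(U),\qquad\partial_X\Phi_\theta=-\theta(U),\qquad\Phi_\theta(t,0)=n_\theta t.
\]
We use the following observation. A locally bounded divergence-free field $(Y_1,Y_2)$ on $\Omega$, with zero normal trace and $|Y_1|\le CY_2$, vanishes. Indeed its potential $\Phi$ is zero on $X=0$ and nondecreasing in the directions $(C,\pm1)$, so
\[
0=\Phi(t-CX,0)\le\Phi(t,X)\le\Phi(t+CX,0)=0.
\]

Fix $k$. Let $\alpha$ and $\beta$ be given by Lemma \ref{onesided}(ii), positive exactly on $\{y>k\}$ and on $\{y<k\}$ respectively. Then $N_\sigma\alpha\ge\kappa\alpha$ and $N_\sigma\beta\ge\kappa\beta$. The function $\Psi=n_\beta\Phi_\alpha-n_\alpha\Phi_\beta$ vanishes on $X=0$. Because $\alpha\beta=0$, its gradient is orthogonal to both $(\alpha,N_\sigma\alpha)(U)$ and $(\beta,N_\sigma\beta)(U)$. The observation therefore applies to $\Psi^2$ times either field, and gives $\Psi\alpha(U)=\Psi\beta(U)=0$.

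It follows that $\Psi\nabla\Psi=0$, so $\Psi=0$. Differentiating in $X$ and using $\alpha\beta=0$, we get $n_\beta\alpha(U)=0$. If $n_\beta\ne0$, then $y(U)\le k$ almost everywhere. If $n_\beta=0$, the observation gives $\beta(U)=0$, so $y(U)\ge k$ almost everywhere. Since $k$ is arbitrary, $y(U)$ equals a constant $\bar y$.

Now use the entropies \eqref{goursat}. For $s\in\R$ and $|\zeta|<R$, let
\[
Y(t,X,\zeta)=\one_{X>0}\bigl(\one_{\zeta<z(U(t+s,X))}-\one_{\zeta<z(U(t,X))}\bigr).
\]
The right side of \eqref{normal} is invariant under this translation. Hence $Y_t+(\lambda(\zeta)-\sigma)Y_X=0$ in $\R^2\times(-R,R)$. Since $\lambda(\zeta)\ne\sigma$ for almost every $\zeta$, and $Y=0$ for $X<0$, we get $Y=0$. So $U$ does not depend on $t$. Then $(\lambda(\zeta)-\sigma)\partial_X\one_{\zeta<z(U)}=0$ in $\Omega$, and $U$ is constant.
\end{proof}

\begin{lemma}\label{curve}
Let $u$ be a $\V$-valued entropy solution, and let $h$ be Lipschitz. For almost every $t_0$, every blow-up at $(t_0,h(t_0))$ is constant on each side of the line $x=\dot h(t_0)t$.
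\end{lemma}

\begin{proof}
Let $\Omega=\{x>h(t)\}$. Testing with $\min\{1,(x-h(t))_+/\eps\}$ gives
\[
\partial_t(\one_\Omega\theta(u))+\partial_x(\one_\Omega q_\theta(u))=-\one_\Omega\mu_\theta+n_\theta(t)\,\delta(x-h(t)),
\]
where $n_\theta\in L^\infty$ is the weak-$*$ limit of $\eps^{-1}\int_0^\eps N_{\dot h}\theta(u(t,h(t)+x))\diff x$. Fix a countable family of pairs $(\theta,q_\theta)$ that is dense for uniform convergence on $\V$.

For almost every $t_0$, the function $h$ is differentiable at $t_0$, and $t_0$ is a Lebesgue point of each $n_\theta$ in the family. For almost every $t_0$ we also have $\mu(\Omega\cap B_r(t_0,h(t_0)))=o(r)$, because $\one_\Omega\mu$ does not charge the graph of $h$ \cite[Theorem 2.56]{AFP}. By \eqref{dominate}, every blow-up at such a point satisfies \eqref{normal} for the countable family, and so for all entropies. Apply Lemma \ref{liouville}, and argue in the same way on the left.
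\end{proof}

\begin{lemma}\label{uniform}
Let $U_n$ be $\V$-valued isentropic solutions on $\R^2$ that converge in $L^1_{loc}$ to a constant $\bar u$. Then $U_n\to\bar u$ in $L^\infty(B_1)$.
\end{lemma}

\begin{proof}
Fix $\xi\in\{\pm z,\pm y\}$ and $k>\xi(\bar u)$. It suffices to show that $\xi(U_n)\le k$ almost everywhere in $B_1$ for large $n$. Take $\alpha$ from Lemma \ref{onesided}(ii). By Lemma \ref{onesided}(i), there are entropies $\beta_1,\beta_2$ vanishing on $\{\xi\ge k\}$ with
\[
(\beta_1,q_{\beta_1})(\bar u)=(0,1),\qquad(\beta_2,q_{\beta_2})(\bar u)=(-1,0).
\]
Define $\Phi^n=(\Phi^n_1,\Phi^n_2)$ by $\nabla_{t,x}\Phi_i^n=(q_{\beta_i},-\beta_i)(U_n)$ and $\Phi^n(0)=0$. These maps are uniformly Lipschitz, and they converge locally uniformly to the identity.

Choose $0\le\varphi\in C_c^\infty(B_3)$ with $\varphi=1$ on $B_2$, and let $\varphi_n=\one_{B_5}\varphi(\Phi^n)$. For large $n$, this function is Lipschitz, is supported in $B_4$, and equals $1$ on $B_1$. Its gradient vanishes almost everywhere on $\{\xi(U_n)\ge k\}$. Testing the conservation law for $\alpha$ with $t\varphi_n$ therefore gives $\iint\varphi_n\alpha(U_n)=0$. So $\alpha(U_n)=0$ almost everywhere in $B_1$.
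\end{proof}

We can now prove the proposition. Part (i) follows from Lemma \ref{curve}, because a function that is constant on each side of a line has the strong trace property.

For (ii), we first show that an isentropic solution $U$ on $\R^2$ has the strong trace property. By Lemma \ref{curve}, at almost every point of a Lipschitz curve it has a blow-up consisting of a single jump. This jump dissipates no entropy, so it is trivial by (S1) and Lemma \ref{onesided}(i). By Lemma \ref{uniform}, $U$ has an essential limit in $(t,x)$ at that point. For almost every $t$, almost every point of $\{t\}\times\R$ is a Lebesgue point of $U$, so the slice $U(t,\cdot)$ has the same essential limit.

Now return to $u$. If $\mu(B_r(t,x))=o(r)$, the blow-ups at $(t,x)$ are isentropic, and so $(t,x)$ is regular. The remaining points form a set of $\sigma$-finite $\mathcal H^1$ measure \cite[Theorem 2.56]{AFP}. By Eilenberg's inequality, almost every time slice of such a set is countable.\qed

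\begin{remark}
The whole-plane Liouville theorem of \cite{AMT} fails under \eqref{stress}. Riemann data with $v=0$ on both sides and $Z(w_L)=-Z(w_R)\ne0$ are resolved by two rarefactions. Extending by $(t,v)\mapsto(-t,-v)$ gives a bounded nonconstant isentropic solution on $\R^2$. This is why we ask only for strong traces of the blow-up at a regular point.
\end{remark}

\section{Applications}\label{applications}
\subsection{Concave-convex and convex-concave fields}
We recall the parts of Assumptions (A1) and (B1) of \cite{Cheng} that we need. For $u$ near $u_L$ there is a curve of jumps $(u,S_u(s),\sigma_u(s))$, of class $C^1$ in $(s,u)$, with $S_u(0)=u$, $\sigma_u(0)=\lambda_1(u)$, and $s\frac{\diff}{\diff s}\eta(u|S_u(s))>0$ for $s\ne0$. As $\V$ is compact, we take the parameter in a compact interval. The Lax shocks from $u$ with $\sigma\le\lambda_1(u)$ are given by the following parameters $s\ne0$.
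\begin{itemize}
\item[(A1)] (Concave-convex.) $0\le s\le s_u$. Here $s_u$ is $C^1$ in $u$, and $\sigma_u'<0$ on $[0,s_u)$.
\item[(B1)] (Convex-concave.) $s\ge0$ or $s\le s_u^{-\natural}$. Here $s_u^{-\natural}<s_u^\natural<0$ are $C^1$ in $u$, $\sigma_u(s_u^{-\natural})=\lambda_1(u)$, and $\sigma_u'$ is positive for $s<s_u^\natural$ and negative for $s>s_u^\natural$.
\end{itemize}
Let $u_R=S_{u_L}(s_0)$ with $s_0>0$, and put $e(s)=\eta(u_L|S_{u_L}(s))$. By \eqref{laxformula}, the value of $F$ along the curve is
\begin{equation}\label{Fs}
F(s)=\int_{s_0}^s\sigma_{u_L}'(r)\,(e(r)-e(s_0))\diff r.
\end{equation}

\begin{corollary}\label{fields}
In each of the following cases, $J_0$ is $a$-contractive for all small $a$ and $L^2$-stable in $\Sol_{Lax}$.
\begin{enumerate}[label=(\roman*)]
\item (A1) holds and $0<s_0\le s_{u_L}$.
\item (B1) holds and $e(s_0)\le e(s_{u_L}^{-\natural})$.
\item (B1) holds, $e(s_0)>e(s_{u_L}^{-\natural})$, and $F(s^*)<0$. Here $s^*$ is the negative parameter with $e(s^*)=e(s_0)$, or the left end of the curve if there is none.
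\end{enumerate}
If instead $F(s^*)>0$ in (iii), then $a$-contraction fails for all small $a$.
\end{corollary}

The results of \cite{Cheng} are (i) and (ii) with strict inequalities.

\begin{proof}
By \eqref{Fs}, $F(s)<0$ for admissible $s\ge0$ with $s\ne s_0$. Under (B1), write $s_1=s_{u_L}^{-\natural}$. By \eqref{Fs} again, the maximum of $F$ on $s\le s_1$ is attained at $s_1$ in case (ii), and at $s^*$ when $e(s_0)>e(s_1)$. An integration by parts gives
\[
F(s_1)=F(0)+\int_{s_1}^0(\sigma_{u_L}(r)-\lambda_1(u_L))\,e'(r)\diff r\le F(0)<0.
\]
So \eqref{sign} holds in (i)--(iii).

In particular, $J_0$ has only the parameter $s_0$. By compactness, Lax jumps near $J_0$ have parameters near $s_0$. There $\sigma_u'$ is bounded and nonpositive, and $\frac{\diff}{\diff s}\eta(u|S_u)\ge\kappa$. Thus (H) holds, with $b=S_{u_-}(\min\{s_0,s_{u_-}\})$ under (A1) and $b=S_{u_-}(s_0)$ under (B1). Theorem \ref{main3}(i) now applies. The last assertion is Theorem \ref{main3}(ii), whose proof did not use (H).
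\end{proof}

\subsection{The cubic stress: proof of Theorem \ref{main2}}
By symmetry we take $w_L>0$. For a jump with speed $-\gamma<0$, direct computation gives
\begin{equation}\label{cubic}
\gamma^2=m+w_-^2+w_-w_++w_+^2,\qquad\Delta_\eta=\frac\gamma4(w_+-w_-)^2(w_+^2-w_-^2).
\end{equation}
So the nontrivial jumps from $u_L$ with $\sigma\le\lambda_1(u_L)$ are those with $w_+>w_L$ or $w_+\le-2w_L$. Note also that $\gamma$ is the same for all three pairs taken from three strains whose sum is zero.

(i) Let $w_R>w_L$. We saw in Section \ref{pairs} that (H) and \eqref{outgoing} hold. It remains to check \eqref{sign} at $u_+=S_{u_L}(w_+)$ with $w_+\le-2w_L$. Put $w_M=-w_L-w_+\ge w_L$ and $u_M=S_{u_L}(w_M)$. The states $u_M$ and $u_+$ are both joined to $u_L$ with the speed $\sigma=-\gamma$, so they are joined to each other with that speed. By \eqref{cubic} and \eqref{outgoing},
\[
F(u_+,\sigma)=F(u_M,\sigma)-\Delta_\eta(u_M,u_+,\sigma)\le-\frac\gamma4\,w_L\,|w_+-w_M|^3<0.
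\]
Theorem \ref{main3}(i), with $\A=\A_{tr}$, gives the claim.

(ii) Let $w_R\le-2w_L$, and put $w_M=-w_L-w_R\ge w_L$. Consider the left states in $\{w<0\}$ that are joined to $u_R$ by a $2$-shock (for $w<w_R$) or a $2$-rarefaction (for $w>w_R$). They form the graph of a continuous decreasing function $v=\Upsilon(w)$ through $u_R$. Fix $w_1>w_M$ close to $w_M$, and set
\[
u_1=S_{u_L}(w_1),\qquad u_2=S_{u_1}(w_2),\qquad-w_L-w_1\le w_2\le w_R+\tfrac12w_L.
\]
At the left endpoint, $u_2=S_{u_L}(w_2)$ and $w_2<w_R$, so $v_2<v_R<\Upsilon(w_2)$. When $w_1=w_M$, the increasing curve $S_{u_1}$ passes through $u_R$. By continuity, $v_2>v_R>\Upsilon(w_2)$ at the right endpoint. Hence $v_2=\Upsilon(w_2)$ for some interior $w_2$.

Let $-\gamma_1$ and $-\gamma_2$ be the speeds of the jumps $(u_L,u_1)$ and $(u_1,u_2)$. Then
\[
\gamma_1^2-\gamma_2^2=(w_L-w_2)(w_L+w_1+w_2)>0.
\]
So these two jumps, followed by the $2$-wave from $u_2$ to $u_R$, form a self-similar weak solution with data $S$. Since $w_L<w_1<|w_2|$, both jumps dissipate the energy by \eqref{cubic}. The $2$-wave satisfies the energy inequality as well. The solution is piecewise smooth, so it lies in $\Sol_{tr}$ once $\V$ contains its range. It differs from $S(x-\sigma_0t)$, because it equals $u_1$ on a wedge.\qed

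\end{document}
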